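\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
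\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vare}{\varepsilon}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Convoy formation and heavy traffic limits for polling\\[2mm]
systems with several independently moving servers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

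\begin{abstract}
We prove that the servers of a cyclic exhaustive polling system gather into a single convoy in heavy traffic, provided that each server could handle each queue on its own. From this we obtain the limit laws of the workloads, queue lengths and waiting times.
\end{abstract}

\section{Introduction}

To our knowledge, heavy traffic limit theorems for polling systems have been proved only for a single server. Coffman et al.\ \cite{CPR1,CPR2} studied two exhaustively served queues at load $1-\theta/n$. They showed that the total workload, with time scaled by $n^2$ and space by $n$, converges to a reflected Brownian motion if there are no switchover times, and otherwise to a Bessel process with drift,
\begin{equation}\label{Bessel}
 \cU_t=\cU_0+\int_0^t\Bigl(\frac{a}{\cU_s}-\theta\Bigr)\dd s+\sigma\cW_t,\qquad t\geq0,
\end{equation}
where $a,\sigma>0$ and $\cW$ is a standard Wiener process. The workloads of the individual queues oscillate too fast to converge, but their time averages do converge. This is called the averaging principle. Jennings \cite{Jen} proved it for any number of queues without switchover times. For Poisson arrivals, Resing \cite{Res} found a multi-type branching process with immigration embedded in the model, and van der Mei \cite{Mei} used it to derive gamma limits for the steady state. Further results and conjectures for one server can be found in Olsen and van der Mei \cite{OlsMei} and Boon et al.\ \cite{BooMeiWin}.

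With several servers the branching structure is lost, and much less is known; see the survey of Borst and Boxma \cite{BorBox}. Borst \cite{Bor} analysed systems in which the servers are forced to move together. For servers that move independently, Down \cite{Dow} studied stability, van der Mei and Borst \cite{MeiBor} gave a numerical method, and Borst and van der Mei \cite{BorMei} proposed waiting time approximations.

Morris and Wang \cite{MorWan} observed in 1984 that servers following the same route tend to cluster, especially under heavy load. A trailing server finds recently emptied queues and speeds up, while a leading server finds long queues and slows down. Newell and Potts \cite{NewPot} had explained the bunching of buses in the same way. We know of no proof that the servers of a polling system do cluster, and of no limit theorem for such a system.

The present paper supplies both for exhaustive service and Poisson arrivals. There are $d$ queues and $M\geq2$ servers. The servers follow the same cyclic route, but each has its own speed and its own switchover times. We assume that the load of each queue is smaller than the speed of each server. Then, from any initial positions and while the workload is of order $n$, all servers merge into one convoy within $O(\log n)$ laps and stay together (Theorem \ref{convoy}). The total workload converges to a process of the form \eqref{Bessel}, and an averaging principle holds (Theorem \ref{diffusion}). In the long run the scaled waiting time at each queue is a product of independent uniform and gamma variables (Theorem \ref{main}).

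The method comes from the work of Barczy, K\"ormendi and Pap \cite{BarKorPap} on estimation for critical 2-type branching processes with immigration. They project the process on the left eigenvectors of its mean matrix. This gives scalar autoregressions with martingale innovations, whose conditional variances are governed by the coordinate with eigenvalue $1$. That coordinate has a diffusion limit, and the other one is stable. In our model the coordinate with eigenvalue $1$ is the total workload. If the servers form one group, all other coordinates are stable. If they form two or more groups, we show that there is always an \emph{explosive} coordinate (Lemma \ref{explosive}). Its innovations have variance of the order of the workload, so it cannot remain bounded, and two groups have to merge. This last step is in the spirit of Pemantle's theorem \cite{Pem} on non-convergence to unstable equilibria.

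The paper is organized as follows. Section \ref{sec_model} describes the model. Section \ref{sec_main} states the results and deduces Theorem \ref{main} from Theorem \ref{diffusion}. Section \ref{sec_deco} constructs the eigenvector decomposition. Sections \ref{sec_convoy} and \ref{sec_diffusion} contain the proofs of Theorems \ref{convoy} and \ref{diffusion}. Appendix \ref{app_est} collects estimates for the input and for the duration of laps, Appendix \ref{app_mom} bounds the moments of the workload, and Appendix \ref{app_eq} treats equation \eqref{Bessel}.

\section{Polling systems with several servers}\label{sec_model}

For $\bx,\bv\in\CC^d$ put $\|\bx\|:=\sum_i|x_i|$ and $\langle\bx,\bv\rangle:=\sum_ix_iv_i$, without conjugation. The standard basis is $\be_1,\ldots,\be_d$, and $\bu:=(1,\ldots,1)^\top$. For $k\in\ZZ$, let $[k]$ be the element of $\{1,\ldots,d\}$ congruent to $k$ modulo $d$. The letter $C$ stands for constants that do not depend on $n$ and may change from line to line. The index $n$ runs through any sequence of positive numbers tending to infinity, and is usually suppressed.

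Customers arrive at queue $i\in\{1,\ldots,d\}$ in a Poisson process of rate $(1-\theta/n)\lambda_i$, where $\lambda_i>0$ and $\theta\in\RR$. Their service requirements are positive and identically distributed, with mean $b_i$ and second moment $b_i^{(2)}$. Server $m\in\{1,\ldots,M\}$ works at speed $c_m>0$. With $\rho_i:=\lambda_ib_i$ and $\brho:=(\rho_1,\ldots,\rho_d)^\top$, we normalize so that
\[
 \sum_{i=1}^d\rho_i=\sum_{m=1}^Mc_m=1 .
\]
Thus the load of the $n$th system is $1-\theta/n$.

Every server visits the queues in the order $1,\ldots,d,1,\ldots$. When it reaches a queue, and whenever it completes a service, it takes the customer who has been waiting there longest. If nobody is waiting, it departs for the next queue. Any number of servers may work at one queue, each on its own customer. Simultaneous events are handled in a fixed order, arrivals first.

The visits of a server are numbered by consecutive integers, visit $k$ being made to queue $[k]$. Let $D_m(k)$ be the time at which server $m$ departs from visit $k$. It begins visit $k+1$ after a switchover time $S_{m,k}>0$, whose law depends only on $m$ and $[k]$. A lap consists of $d$ consecutive visits and switchovers, and $r_m$ is the mean total switchover time of server $m$ in a lap.

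At time $0$ each server is at some queue, possibly in the middle of a service, and finitely many customers are present. The initial state, the arrival processes, the requirements of the arriving customers and the switchover times are all independent. The laws of the requirements and of the switchover times do not depend on $n$ and have finite fourth moments. We assume throughout that $M\geq2$ and
\begin{equation}\label{load}
 \max_{1\leq i\leq d}\rho_i<c_*:=\min_{1\leq m\leq M}c_m .
\end{equation}
This implies $d>M$, because $1<dc_*\leq d/M$.

We use the following processes.
\begin{itemize}
\item $A_i(t)$ and $L_i(t)$ are the number and the total requirement of the customers arriving at queue $i$ in $(0,t]$, and $L:=\sum_iL_i$.
\item $Q_i(t)$ and $X_i(t)$ are the number of customers and the unfinished work at queue $i$, including those in service. We put $\bX:=(X_1,\ldots,X_d)^\top$ and $U:=\langle\bu,\bX\rangle$.
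\item $Y_m(t)$ is the time that server $m$ spends switching in $[0,t]$.
\item $J(t):=i$ if all servers are at queue $i$ at time $t$, and $J(t):=0$ if they are not all at one queue.
\item $W_{i,j}$ is the waiting time of the $j$th customer to arrive at queue $i$ after time $0$.
\end{itemize}
Our condition on the initial states is
\begin{equation}\label{init}
 n^{-1}U(0)\distr\cU_0,\qquad n^{-1/2}\,b_{\max}\stoch0\qquad\text{as } n\to\infty,
\end{equation}
where $b_{\max}$ is the largest remaining requirement at time $0$. Nothing is assumed about the initial positions of the servers.

\begin{Def}\label{Def_convoy}
The servers travel in convoy during a time interval $I$ if there are multiples $o_2,\ldots,o_M$ of $d$ such that $|D_m(k+o_m)-D_1(k)|\leq\sqrt n$ for all $m\geq2$ and all $k$ with $D_1(k)\in I$.
\end{Def}

The limits are expressed through the periodic orbit of one server in a fluid model. Put $\omega_i:=\rho_1+\cdots+\rho_i$, with $\omega_0:=0$, and let $\iota(\omega):=i$ for $\omega\in[\omega_{i-1},\omega_i)$. Let $\bpsi:[0,1]\to\RR^d$ be the continuous piecewise linear function determined by
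\begin{equation}\label{psi}
 \bpsi'(\omega)=\brho-\be_{\iota(\omega)},\qquad \psi_i(\omega_i)=0,\quad i\in\{1,\ldots,d\}.
\end{equation}
Then $\bpsi(1)=\bpsi(0)$. Viewed on the circle, $\psi_i$ is a triangle of height $\rho_i(1-\rho_i)$. The function $\langle\bu,\bpsi\rangle$ is constant, so it equals its mean $\mu$. Here and below
\[
 \mu:=\frac12\sum_{i=1}^d\rho_i(1-\rho_i),\qquad r:=\sum_{m=1}^Mc_mr_m,\qquad \sigma^2:=\sum_{i=1}^d\lambda_ib_i^{(2)} .
\]

\section{Main results}\label{sec_main}

Let $\xi$ be uniformly distributed on $[0,1)$. For continuous functions $f:\RR^d\times\{0,\ldots,d\}\to\RR$ and $\phi:\RR\to\RR$, and for $y\geq0$, put
\[
 \bar f(y):=\EE f\Bigl(\frac y\mu\,\bpsi(\xi),\iota(\xi)\Bigr),\qquad
 \bar\phi_i(y):=\EE\phi\Bigl(\frac y\mu\,(1-\rho_i)\,\xi\Bigr).
\]

\begin{Thm}\label{main}
Suppose that $\theta>0$ and that the systems are initially empty. Let $\Gamma$ have the gamma distribution with shape $1+2r\mu/\sigma^2$ and rate $2\theta/\sigma^2$. If $T_n/n^2\to\infty$, then for every continuous $f$ with $|f(\bx,i)|\leq C(1+\|\bx\|)$,
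\begin{equation}\label{main1}
 \frac1{T_n}\int_0^{T_n}f\bigl(n^{-1}\bX(t),J(t)\bigr)\,\dd t\to\EE\bar f(\Gamma)\qquad\text{in } L^1 .
\end{equation}
In particular, the fraction of time during which all servers are at the same queue tends to $1$. For bounded $f$ one may replace $\bX$ by $(b_1Q_1,\ldots,b_dQ_d)^\top$.

If $j_n$ are integers with $j_n/n^2\to\infty$, then for every $i$ and every bounded continuous $\phi$,
\begin{equation}\label{main2}
 \frac1{j_n}\sum_{j=1}^{j_n}\phi(n^{-1}W_{i,j})\to\EE\bar\phi_i(\Gamma)\qquad\text{in } L^1 .
\end{equation}
\end{Thm}

\begin{Rem}
Since $T_n$ and $j_n$ may grow arbitrarily fast, the theorem applies to steady-state laws whenever they exist, even as Ces\`aro limits. For instance, if $W_{i,j}\distr W_i^{(n)}$ as $j\to\infty$ in the $n$th system, then
\[
 n^{-1}W_i^{(n)}\distr\frac{1-\rho_i}{\mu}\,\xi\,\Gamma\qquad\text{as } n\to\infty,
\]
with $\xi$ and $\Gamma$ independent. Taking $f(\bx,i)=\|\bx\|$ in \eqref{main1} shows that the long-run mean workload is asymptotic to $n(\sigma^2/2+r\mu)/\theta$. These are the limits known for one server of speed $1$ whose mean switchover time per lap is $r$; see \cite{Mei}. To first order, splitting the capacity among independent servers does not spread it over the queues.
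\proofend
\end{Rem}

\begin{Rem}
For identical servers, \eqref{load} says that no queue needs more than one server. We use it to show that the last server of a group to leave a queue is not trapped there. If $\rho_i>c_m$ for some $i$ and $m$, we expect the convoy to break up repeatedly, but we do not prove this. Gated service and servers with different routes are not treated either.
\proofend
\end{Rem}

Behind Theorem \ref{main} are two statements about time intervals of length of order $n^2$. On such an interval a lap typically takes a time of order $n$.

\begin{Thm}\label{convoy}
Suppose that \eqref{init} holds. Let $T,\vare>0$, let $t_n\in[0,n^2T]$ be deterministic, and put $\varsigma_n:=\min\bigl\{n^2T,\inf\{t\geq t_n:U(t)<\vare n\}\bigr\}$. Then
\[
 \lim_{K\to\infty}\liminf_{n\to\infty}
 \PP\bigl(\text{the servers travel in convoy during } [t_n+Kn\log n,\varsigma_n)\bigr)=1 .
\]
\end{Thm}

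\begin{Thm}\label{diffusion}
Suppose that \eqref{init} holds. Let $\cU$ be the unique non-negative solution of \eqref{Bessel} with $a=r\mu$, where $\cW$ is independent of $\cU_0$. Then $(n^{-1}U(n^2t))_{t\geq0}\distr\cU$ in the Skorokhod space. Jointly with this convergence, for all $T>0$, all $i$ and all bounded continuous $f$ and $\phi$,
\begin{gather}
 \int_0^Tf\bigl(n^{-1}\bX(n^2t),J(n^2t)\bigr)\,\dd t\distr\int_0^T\bar f(\cU_t)\,\dd t,\label{av1}\\
 \frac1{\lambda_in^2}\sum_{j=1}^{A_i(n^2T)}\phi(n^{-1}W_{i,j})\distr\int_0^T\bar\phi_i(\cU_t)\,\dd t.\label{av2}
\end{gather}
In \eqref{av1} one may replace $\bX$ by $(b_1Q_1,\ldots,b_dQ_d)^\top$.
\end{Thm}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\zeta_n$ be uniform on $[0,T_n]$ and independent of the system. We check that the system observed from time $\zeta_n$ satisfies the assumptions of Theorem \ref{diffusion}.

By Lemma \ref{moments}, $n^{-1}U(\zeta_n)$ is bounded in $L^2$, the remaining work of the customers in service at $\zeta_n$ is bounded in $L^1$, and the probability that some server is switching at $\zeta_n$ tends to $0$. Outside the last event, the future is a system of the kind described in Section \ref{sec_model}.

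If a customer who joined queue $i$ before $\zeta_n-Kn$ is still waiting at $\zeta_n$, then so are all later arrivals to that queue. Hence $U(\zeta_n)\geq L_i(\zeta_n)-L_i(\zeta_n-Kn)$ in this case. The upper limit of the probability of this event tends to $0$ as $K\to\infty$. Moreover, the largest requirement among the arrivals in $[\zeta_n-Kn,\zeta_n]$ is $o_{\PP}(\sqrt n)$ for each $K$. So every subsequence has a further subsequence along which the states at time $\zeta_n$ satisfy \eqref{init}. It suffices to prove the theorem along the latter.

Let $f$ be bounded, fix $T>0$, and put
\[
 Z_n(t):=\frac1{n^2T}\int_t^{t+n^2T}f\bigl(n^{-1}\bX(s),J(s)\bigr)\,\dd s .
\]
The left side of \eqref{main1} differs from $T_n^{-1}\int_0^{T_n}Z_n(t)\,\dd t$ by $O(n^2T/T_n)$. Therefore the upper limit of its $L^1$ distance from $\EE\bar f(\Gamma)$ is at most
\[
 \lim_{n\to\infty}\EE\bigl|Z_n(\zeta_n)-\EE\bar f(\Gamma)\bigr|
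 =\EE\Bigl|\frac1T\int_0^T\bar f(\cU_t)\,\dd t-\EE\bar f(\Gamma)\Bigr|,
\]
by \eqref{av1}. This tends to $0$ as $T\to\infty$ by Lemma \ref{ergodic}. The same argument applies to the queue lengths. Functions of linear growth are handled by truncation, since $n^{-1}U(\zeta_n)$ is bounded in $L^2$.

For \eqref{main2}, take $T_n:=j_n/\lambda_i$. Let $Z_n(t)$ now be the sum of $\phi(n^{-1}W_{i,j})$ over the customers arriving in $(t,t+n^2T]$, divided by $\lambda_in^2T$. The variables $Z_n(\zeta_n)$ are bounded in $L^2$, because $A_i$ is a Poisson process. Also $\EE|A_i(T_n)-j_n|=o(j_n)$, and the mean number of arrivals within distance $n^2T$ of $0$ or $T_n$ is $o(j_n)$. So the left side of \eqref{main2} differs from $T_n^{-1}\int_0^{T_n}Z_n(t)\,\dd t$ by a term tending to $0$ in $L^1$. We conclude as before, using \eqref{av2}.
\proofend

\section{Decomposition of the process}\label{sec_deco}

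A server that is not switching is serving. Hence
\begin{equation}\label{work}
 U(t)=U(0)+L(t)-t+\sum_{m=1}^Mc_mY_m(t),\qquad t\geq0 .
\end{equation}
This is the projection on $\bu$, and it has the same form however the servers are grouped. The other coordinates depend on the grouping.

Suppose first that the servers move together. In the fluid model a visit to queue $i$ maps $\bx$ to $\bP_i\bx$, where
\[
 \bP_i\bx:=\bx+\frac{x_i}{1-\rho_i}(\brho-\be_i).
\]
The columns of $\bP_i$ are probability vectors; such matrices were also used by Jennings \cite{Jen}. By \eqref{psi}, $\bP_i\bpsi(\omega_{i-1})=\bpsi(\omega_i)$. So $\bP:=\bP_d\cdots\bP_1$ has left eigenvector $\bu$ and right eigenvector $\bpsi(0)$, both with eigenvalue $1$.

\begin{Lem}\label{stable}
If $\bv\in\RR^d$ and $\langle\bu,\bv\rangle=0$, then $\|\bP\bv\|\leq(1-\rho_*)\|\bv\|$, where $\rho_*:=\min_i\rho_i$.
\end{Lem}

\noindent\textbf{Proof.}
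The vector $\bv$ is a non-negative combination of vectors $\be_i-\be_j$, with coefficients adding up to $\|\bv\|/2$. So we may take $\bv=\be_i-\be_j$ with $i<j$. The matrices $\bP_1,\ldots,\bP_{i-1}$ fix $\bv$. Next, $\bP_i\be_j=\be_j$, while $\bP_i\be_i$ is a probability vector with mass at least $\rho_j$ at $j$. Thus $\|\bP_i\bv\|\leq2(1-\rho_*)$. The remaining factors do not increase the norm.
\proofend

Suppose next that the servers form $G\geq2$ groups, with total speeds $\bar c_1,\ldots,\bar c_G$, located at different queues. Their positions are described by an element of
\[
 \cQ:=\{\bq\in\ZZ^G:q_1>q_2>\cdots>q_G>q_1-d\},
\]
group $g$ being at queue $[q_g]$. We write $\bq+d$ for the position after one more lap of every group.

\begin{Lem}\label{explosive}
Let $2\leq G<d$ and $\min_g\bar c_g>\max_i\rho_i$. There exist $z\in\CC$ with $0<|z|<1$ and a map $\bw:\cQ\to\CC^d\setminus\{\boldsymbol0\}$ with the following properties.
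\begin{enumerate}
\item[\textup{(i)}] If $\bq,\bq'\in\cQ$ and $\bq'-\bq\in\{0,1\}^G$, then $w_i(\bq')=w_i(\bq)$, unless $[q_g]=i$ and $q_g'=q_g+1$ for some $g$.
\item[\textup{(ii)}] $\bigl\langle\bw(\bq),\,\brho-\sum_{g=1}^G\bar c_g\be_{[q_g]}\bigr\rangle=0$ for all $\bq\in\cQ$.
\item[\textup{(iii)}] $\bw(\bq+d)=z\,\bw(\bq)$ for all $\bq\in\cQ$.
\end{enumerate}
\end{Lem}

In the fluid model, $\langle\bw(\bq),\bX\rangle$ is constant between departures by (ii). By (i) it does not jump at departures, since the queue that is left is empty. By (iii), $\bw(\bq)$ therefore acts over one lap as a left eigenvector with the explosive eigenvalue $1/z$.

\medskip
\noindent\textbf{Proof.}
Extend $\bar c_\ell$ to $\ell\in\ZZ$ with period $G$. We first find $z$ and sequences $v_1,\ldots,v_{d+1}:\ZZ\to\CC$, with $v_1\not\equiv0$, such that
\begin{equation}\label{harm}
 v_{i+1}(\ell)=\Bigl(1-\frac{\rho_i}{\bar c_\ell}\Bigr)v_i(\ell)+\frac{\rho_i}{\bar c_\ell}\,v_i(\ell+1),
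 \qquad v_i(\ell+G)=zv_i(\ell),\qquad v_{d+1}=zv_1 .
\end{equation}
By the middle relation, $v_i$ is determined by $\bv_i:=(v_i(1),\ldots,v_i(G))^\top$. The first relation then reads $\bv_{i+1}=\bB_i(z)\bv_i$. Here $\bB_i(z)$ has the entry $1-\rho_i/\bar c_g$ at $(g,g)$, the entry $\rho_i/\bar c_g$ at $(g,g+1)$ for $g<G$, the entry $z\rho_i/\bar c_G$ at $(G,1)$, and zeros elsewhere. Write
\[
 \bB(z):=\bB_d(z)\cdots\bB_1(z)=\sum_{j=0}^d\bA_jz^j .
\]
We need a non-zero solution of $\bB(z)\bv_1=z\bv_1$.

The matrices $\bA_j$ are non-negative, and their sum has row sums $1$. The matrix $\bA_0=\bB(0)$ is upper triangular with positive diagonal, and its $(1,2)$ entry is positive. As in Neuts \cite{Neu}, iterate the map $\bH\mapsto\sum_j\bA_j\bH^j$ starting from the zero matrix. The iterates increase and have row sums at most $1$. So they converge to a non-negative matrix $\bH$ with row sums at most $1$ and
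\[
 \bH=\sum_{j=0}^d\bA_j\bH^j .
\]
If $\bH\bv=\boldsymbol0$, then $\bA_0\bv=\boldsymbol0$, so $\bH$ is invertible. Every row of $\bH$ has Euclidean norm at most $1$. The first row has norm less than $1$, because $\bH\geq\bA_0$ gives it two positive entries. Hadamard's inequality yields $0<|\det\bH|<1$. Thus $\bH$ has an eigenvalue $z$ with $0<|z|<1$. A corresponding eigenvector $\bv_1$ satisfies $\bB(z)\bv_1=\sum_j\bA_j\bH^j\bv_1=z\bv_1$. This proves \eqref{harm}.

Extend $\bq\in\cQ$ to a strictly decreasing sequence $(q_\ell)_{\ell\in\ZZ}$ by $q_{\ell+G}:=q_\ell-d$. Put
\[
 \ell_i(\bq):=\min\{\ell:q_\ell\leq i\},\qquad w_i(\bq):=v_i(\ell_i(\bq)),\qquad i\in\{1,\ldots,d+1\}.
\]
Since $\ell_{d+1}=\ell_1-G$, we have $w_{d+1}=w_1$. Let $\bw:=(w_1,\ldots,w_d)^\top$. Property (i) is clear from the definition, and (iii) follows from $\ell_i(\bq+d)=\ell_i(\bq)+G$.

Let $F(\bq)$ denote the left side of (ii). Call it a move when one group advances by one position to an unoccupied queue. In a move, some $q_\ell=i\in\{1,\ldots,d\}$ with $q_{\ell-1}>i+1$ is replaced by $i+1$. Then $\ell_i$ changes from $\ell$ to $\ell+1$, while $\ell_{i+1}=\ell$ both before and after the move. So $F$ changes by
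\[
 \rho_i\bigl(v_i(\ell+1)-v_i(\ell)\bigr)-\bar c_\ell\bigl(v_{i+1}(\ell)-v_i(\ell)\bigr),
\]
which is $0$ by \eqref{harm}. As $G<d$, every group can be advanced by one position through $G$ moves: begin with a group that has an unoccupied queue ahead of it, and proceed backwards. Hence $\bq+d$ can be reached from $\bq$ by moves. Thus $F(\bq)=F(\bq+d)=zF(\bq)$, which gives (ii).

Finally, suppose that $\bw(\bq)=\boldsymbol0$. A move out of queue $i$ changes only $w_i$ and leaves this queue unoccupied. So (ii), applied after the move, gives $\rho_iw_i=0$. Therefore $\bw$ vanishes along a sequence of moves passing through $\bq+d,\bq+2d,\ldots$. Along it $\ell_1$ takes all large values. This forces $v_1\equiv0$, a contradiction.
\proofend

\begin{Rem}
Take two servers of speed $1/2$ and three queues with $\rho_i=1/3$, in the fluid model. Just after a departure, let $x$ be the work facing the server that has the unoccupied queue ahead of it, and let $y$ be the work facing the other server. If $x<y$, the next departure maps $(x,y)$ to $(y-x,2x)$. Otherwise the servers merge. This map has eigenvalues $1$ and $-2$. A lap of both servers comprises six departures, so $z=1/64$. There is a periodic orbit with $y=2x$ on which the servers never merge, so Theorem \ref{convoy} relies on the randomness of the input.
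\proofend
\end{Rem}

\section{Proof of Theorem \ref{convoy}}\label{sec_convoy}

Let $\cR_n(T+1)$ and $\delta_n=o(\sqrt n)$ be as in Lemma \ref{regular}, and put
\[
 \cE_n:=\cR_n(T+1)\cap\Bigl\{\sup_{t\leq n^2(T+1)}U(t)\leq K_0n\Bigr\}.
\]
By Lemmas \ref{regular} and \ref{laps}, $\liminf_n\PP(\cE_n)\to1$ as $K_0\to\infty$. We fix $K_0$, allow constants to depend on $K_0$ and $\vare$, and take $n$ large. Put $I:=[t_n,\varsigma_n)$.

Parts (iv) and (ii) of Lemma \ref{pathwise} give a constant $\kappa$ such that the following holds on $\cE_n$.
\begin{enumerate}
\item[(L)] Each server makes at least $2d$ departures in every subinterval of $I$ of length $\kappa n/2$, and fewer than $d$ departures in every subinterval of $I$ of length less than $\vare n/2$.
\end{enumerate}

We first show that two servers which come close stay together.

\begin{Lem}\label{lock}
There are constants $\gamma>0$ and $C$ such that the following holds on $\cE_n$. Suppose that $[k]=[k']$, and that $D_m(k)$ and $D_{m'}(k')$ lie in $I$ and differ by at most $\gamma n$. Then
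\[
 |D_m(k+j)-D_{m'}(k'+j)|\leq C\delta_n
\]
for all $j\geq d$ such that the smaller of these two times lies in $I$.
\end{Lem}

\noindent\textbf{Proof.}
Let $\tau_j$ be the smaller of $D_m(k+j)$ and $D_{m'}(k'+j)$, and let $g_j$ be their distance. Both servers have begun the next visit by time $\tau_j+g_j+\delta_n$, and one of them leaves it at time $\tau_{j+1}$. So Lemma \ref{pathwise}(iii) gives a constant $C_0$ with
\begin{equation}\label{gap}
 g_{j+1}\leq C_0\bigl[\bigl(g_j+\delta_n-(\tau_{j+1}-\tau_j)\bigr)^++\delta_n\bigr].
\end{equation}
In particular, $g_j+\delta_n\leq C_1(g_0+\delta_n)$ for $0\leq j\leq d$, with a constant $C_1$. Put $\gamma:=\vare/(4dC_1)$. Then $g_j+\delta_n\leq\vare n/(2d)$ for these $j$.

The departures at times $\tau_1,\ldots,\tau_d$ take place at all the queues. By Lemma \ref{pathwise}(ii), $\tau_d-\tau_0\geq\vare n/2$. Hence $\tau_{j_1}-\tau_{j_1-1}\geq\vare n/(2d)$ for some $j_1\in\{1,\ldots,d\}$. Now \eqref{gap} gives $g_{j_1}\leq C_0\delta_n\leq\gamma n$.

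If $\tau_{j_1}\in I$, we repeat the argument starting from $j_1$, and so on. This produces indices $j_1<j_2<\cdots$, at most $d$ apart, with $g_{j_l}\leq C_0\delta_n$. Between them we have $g_j\leq C_1(C_0+1)\delta_n$.
\proofend

Write $m\sim_tm'$ if $m=m'$, or if the two servers have left one and the same queue at two instants of $[t_n,t]$ that are at most $\gamma n$ apart. The relation $\sim_t$ increases with $t$. Let $\cF_t$ be generated by the initial state, all switchover times, and the arrivals and their requirements up to time $t$. Then $\sim_t$ is $\cF_t$-measurable. The processes
\[
 \widetilde L_i(t):=L_i(t)-(1-\theta/n)\rho_it
\]
are independent compensated compound Poisson processes with respect to this filtration.

Let $h:=C_2n\log n$, where the constant $C_2\geq1$ is chosen in the next proof. For deterministic $s$, call the window $[s-\kappa n,s+h+\kappa n]$ \emph{split} if it is contained in $I$, the relation $\sim_t$ is the same at both of its ends, and this relation does not hold between all pairs of servers.

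\begin{Lem}\label{trial}
There is a constant $p>0$ such that for every $s$ there is an event $B_s\in\cF_{s+h}$ with $\PP(B_s\,|\,\cF_s)\leq1-p$ and
\[
 \cE_n\cap\{\text{the window } [s-\kappa n,s+h+\kappa n]\text{ is split}\}\subset B_s .
\]
\end{Lem}

\noindent\textbf{Proof.}
In Steps 1 and 2 we work on $\cE_n$ and assume that the window is split. We write $\sim$ for $\sim_s$.

\emph{Step 1: the groups.}
Let $m\sim m'$. By (L) and Lemma \ref{lock}, there is a multiple $o$ of $d$ such that
\begin{equation}\label{together}
 |D_m(k+o)-D_{m'}(k)|\leq C\delta_n\qquad\text{whenever } D_{m'}(k)\in[s-\kappa n/2,\,s+h+\kappa n].
\end{equation}
So if $m\sim m'\sim m''$, then $m$ and $m''$ leave a queue within the window at most $2C\delta_n\leq\gamma n$ apart, and hence $m\sim m''$. Thus $\sim$ is an equivalence relation with $G\geq2$ classes, which we call groups.

Put $p_m(t):=\min\{k:D_m(k)>t\}$, the visit that server $m$ is making or approaching at time $t$. We claim that $[p_m(t)]\neq[p_{m'}(t)]$ for $t\in[s,s+h]$ if $m\not\sim m'$. Otherwise both servers would reach this queue by time $t+\delta_n$ and leave it after time $t$. By Lemma \ref{pathwise}(iii) they would leave it within $C\delta_n$ of each other. By (L) this would happen inside the window, which is impossible.

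Represent each group by its server with the smallest index. Order the representatives as $m_1,\ldots,m_G$ and choose multiples $o_g$ of $d$ so that $q_g(t):=p_{m_g}(t)+o_g$ satisfies $\bq(s)\in\cQ$ and $1\leq q_1(s)\leq d$. The coordinates of $\bq(t)$ increase by unit jumps and are never congruent modulo $d$. Hence $\bq(t)\in\cQ$ for all $t\in[s,s+h]$.

Let $\bar c_g$ be the total speed of the group of $m_g$, and take $z$ and $\bw$ from Lemma \ref{explosive}. Only finitely many vectors $(\bar c_1,\ldots,\bar c_G)$ can occur, and we fix one choice of $(z,\bw)$ for each. The set $\cQ$ is finite modulo the shift $\bq\mapsto\bq+d$. So $\|\bw(\bq)\|$ lies between two positive multiples of $|z|^{q_1/d}$. Together with (L), this gives a constant $C_2\geq1$, not depending on $h$, such that
\begin{equation}\label{decay}
 C_2^{-1}\ee^{-C_2(t-s)/n}\leq\|\bw(\bq(t))\|\leq C_2\,\ee^{-(t-s)/(C_2n)},\qquad t\in[s,s+h].
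\end{equation}
This is the constant in the definition of $h$.

\emph{Step 2: the explosive coordinate.}
Put $\Xi(t):=\langle\bw(\bq(t)),\bX(t)\rangle$. By \eqref{decay}, $|\Xi(s+h)|\leq C_2K_0$. Let $\boldsymbol\chi(t)$ be the vector whose $i$th coordinate is the total speed of the servers working at queue $i$ at time $t$. Integration by parts gives
\begin{align*}
 \Xi(s+h)-\Xi(s)
 &=\sum_{i=1}^d\int_{(s,s+h]}w_i(\bq(t-))\,\dd\widetilde L_i(t)
   +\int_s^{s+h}\bigl\langle\bw(\bq(t)),(1-\theta/n)\brho-\boldsymbol\chi(t)\bigr\rangle\,\dd t\\
 &\quad+\sum_{s<t\leq s+h}\bigl\langle\bw(\bq(t))-\bw(\bq(t-)),\bX(t)\bigr\rangle .
\end{align*}

Consider the second term. By \eqref{together}, $\boldsymbol\chi(t)=\sum_g\bar c_g\be_{[q_g(t)]}$, unless $t$ is within $C\delta_n$ of a departure of a representative. Outside these exceptional intervals the integrand equals $-\theta n^{-1}\langle\bw(\bq(t)),\brho\rangle$, by Lemma \ref{explosive}(ii).

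In the third term, by Lemma \ref{explosive}(i), only queues that are being left at time $t$ contribute. Each of them holds at most $M\delta_n$ work, by Lemma \ref{pathwise}(i).

By (L), the representatives make at most $C$ departures in any time interval of length $n$. Summing over such intervals and using \eqref{decay}, we bound both terms by $C\delta_n\sum_{l\geq0}\ee^{-l/C_2}$. Consequently,
\begin{equation}\label{small}
 \Bigl|\Xi(s)+\sum_{i=1}^d\int_{(s,s+h]}w_i(\bq(t-))\,\dd\widetilde L_i(t)\Bigr|\leq C\delta_n=o(\sqrt n).
\end{equation}

\emph{Step 3: anti-concentration.}
We now work on the whole probability space. Let $A\in\cF_s$ be the event that $\sim_s$ is an equivalence relation with at least two classes, whose representatives have different values of $[p_m(s)]$. On $A$ we can define $\bq(t)$ for $t\geq s$, the map $\bw$ and the variable $\Xi(s)$ as above, making all choices $\cF_s$-measurably.

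On $A$, put $\widetilde\bw(t):=\bw(\bq(t-))$ if $\bq(t-)\in\cQ$ and this vector obeys the bounds in \eqref{decay}. Otherwise put $\widetilde\bw(t):=\ee^{-(t-s)/n}\be_1$. The process $\widetilde\bw$ is predictable and always obeys those bounds. Let
\[
 Z:=\sum_{i=1}^d\int_{(s,s+h]}\widetilde w_i(t)\,\dd\widetilde L_i(t).
\]
On $A$ we have $\EE(Z\,|\,\cF_s)=0$ and, for a constant $c>0$,
\[
 \EE(|Z|^2\,|\,\cF_s)=(1-\theta/n)\sum_{i=1}^d\lambda_ib_i^{(2)}\,
 \EE\Bigl(\int_s^{s+h}|\widetilde w_i(t)|^2\,\dd t\,\Big|\,\cF_s\Bigr)\geq cn .
\]
The requirements have finite fourth moments, so Kunita's inequality \cite[Theorem 4.4.23]{App} gives
\[
 \EE(|Z|^4\,|\,\cF_s)\leq C\,\EE\Bigl(\Bigl(\int_s^{s+h}\|\widetilde\bw(t)\|^2\,\dd t\Bigr)^2
 +\int_s^{s+h}\|\widetilde\bw(t)\|^4\,\dd t\,\Big|\,\cF_s\Bigr)\leq Cn^2 .
\]
Therefore $|\Xi(s)+Z|^2$ has conditional mean at least $|\Xi(s)|^2+cn$ and conditional second moment at most $C(|\Xi(s)|^2+cn)^2$. By the Paley--Zygmund inequality, it exceeds $cn/2$ with conditional probability at least some constant $p>0$. Put
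\[
 B_s:=A\cap\{|\Xi(s)+Z|^2\leq cn/2\}.
\]
On the event considered in Steps 1 and 2, $A$ occurs and $\widetilde\bw(t)=\bw(\bq(t-))$ on $(s,s+h]$. So \eqref{small} shows that $B_s$ occurs.
\proofend

\medskip
To finish the proof of Theorem \ref{convoy}, take $N>M^2$ consecutive windows, the first starting at $t_n$, and let $t'$ be the end of the last one. There is $K=K(N)$ with $t'+\kappa n\leq t_n+Kn\log n$. If $\varsigma_n\leq t_n+Kn\log n$, the convoy property holds trivially. So suppose that $\cE_n$ occurs and $\varsigma_n>t_n+Kn\log n$.

If $\sim_{t'}$ holds between all pairs of servers, then by (L) and Lemma \ref{lock} the servers travel in convoy during $[t'+\kappa n,\varsigma_n)$. If it does not, then at least $N-M^2$ of the windows are split, because the relation can change in at most $M^2$ of them. By Lemma \ref{trial} and successive conditioning, the second case has probability at most
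\[
 \binom{N}{M^2}(1-p)^{N-M^2}.
\]
Let $n\to\infty$, then $N\to\infty$, and then $K_0\to\infty$.
\proofend

\section{Proof of Theorem \ref{diffusion}}\label{sec_diffusion}

Let $N_m(t)$ be the number of departures of server $m$ in $[0,t]$, divided by $d$. Put
\[
 \cU^{(n)}_t:=\frac{U(n^2t)}n,\qquad \cX^{(n)}_t:=\frac{U(0)+L(n^2t)-n^2t}n,\qquad \cN^{(n)}_{m,t}:=\frac{N_m(n^2t)}n .
\]
By Donsker's theorem, $\cX^{(n)}\distr\cX$, where $\cX_t:=\cU_0+\sigma\cW_t-\theta t$. By Lemma \ref{laps}, every subsequence has a further subsequence along which $(\cX^{(n)},\cN_1^{(n)},\ldots,\cN_M^{(n)},\cU^{(n)})$ converges in distribution. The limit $(\cX,\cN_1,\ldots,\cN_M,\cU)$ is continuous and satisfies
\[
 \cU=\cX+\cY\geq0,\qquad \cY:=\sum_{m=1}^Mc_mr_m\cN_m .
\]

The following countably many events have probabilities tending to $1$. The first family consists of $\cR_n(T)$ for integers $T$. The second, by Theorem \ref{convoy}, consists of the events
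\[
 \Bigl\{\inf_{[t_1,t_2]}\cU^{(n)}<\vare\Bigr\}\cup
 \bigl\{\text{the servers travel in convoy during } [n^2t_1+n\log^2n,\,n^2t_2)\bigr\}
\]
for positive rationals $\vare$ and $t_1<t_2$. We apply Skorokhod's representation theorem to the above processes and the indicators of these events, and carry the systems along by the transfer theorem \cite[Theorems 4.30 and 6.10]{Kal}. We may thus assume that, almost surely, the processes converge locally uniformly and each of the events occurs for all large $n$. Fix such a realization.

\emph{Step 1: the workload is almost always positive.}
By Lemma \ref{pathwise}(iv), a lap of server $1$ starting at time $t$ lasts at most $C(U(t)+\delta_n)$. Summing over laps and letting $n\to\infty$, we get $t'-t\leq C\int_t^{t'}\cU_s\,\dd\cN_{1,s}$ for all $t<t'$. Hence $\{t:\cU_t=0\}$ has Lebesgue measure $0$.

\emph{Step 2: collapse onto the periodic orbit.}
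Let $[t_1,t_2]$ be an interval with positive rational end points on which $\cU>0$. For large $n$ the servers travel in convoy during $[n^2t_1+n\log^2n,n^2t_2)$. Consider the departure times $\tau_k:=D_1(k)$ in this interval. The error terms below are uniform in $k$ and $t$.

During $[\tau_{k-1},\tau_k]$ all servers work at queue $[k]$, except for a time of at most $2\sqrt n+\delta_n$. Also $\tau_k-\tau_{k-1}=O(n)$. So (R3) in Lemma \ref{regular} gives
\begin{equation}\label{linear}
 \bX(t)=\bX(\tau_{k-1})+(t-\tau_{k-1})(\brho-\be_{[k]})+o(n),\qquad t\in[\tau_{k-1},\tau_k].
\end{equation}
Since $X_{[k]}(\tau_k)\leq M\delta_n$, it follows that
\begin{equation}\label{visit}
 \tau_k-\tau_{k-1}=\frac{X_{[k]}(\tau_{k-1})}{1-\rho_{[k]}}+o(n),\qquad
 \bX(\tau_k)=\bP_{[k]}\bX(\tau_{k-1})+o(n).
\end{equation}
Thus $\bX(\tau_{(j+1)d})=\bP\bX(\tau_{jd})+\bE_j$ with $\bE_j=o(n)$. Decompose
\[
 \bX(\tau_{jd})=\frac{U_j}\mu\,\bpsi(0)+\bV_j,\qquad U_j:=U(\tau_{jd}).
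\]
Then $\langle\bu,\bV_j\rangle=0$, and
\[
 U_{j+1}=U_j+\langle\bu,\bE_j\rangle,\qquad
 \bV_{j+1}=\bP\bV_j+\bE_j-\frac{\langle\bu,\bE_j\rangle}\mu\,\bpsi(0).
\]
By Lemma \ref{stable}, $\|\bV_{j+1}\|\leq(1-\rho_*)\|\bV_j\|+o(n)$. Hence $\bV_j=o(n)$ uniformly, once the first $\log n$ laps have been discarded. These laps take a time $o(n^2)$.

Substituting in \eqref{linear} and \eqref{visit}, we find that each remaining lap $[\tau_{jd},\tau_{(j+1)d}]$ has length $\ell_j=U_j/\mu+o(n)$. Its visit to queue $i$ takes a time $\rho_i\ell_j+o(n)$, and
\begin{equation}\label{orbit}
 \bX(\tau_{jd}+\omega\ell_j)=\frac{U_j}\mu\,\bpsi(\omega)+o(n),\qquad \omega\in[0,1].
\end{equation}
Moreover, $J(\tau_{jd}+\omega\ell_j)=\iota(\omega)$ outside a set of $\omega$ of measure $o(1)$, and $U_j/n=\cU_{\tau_{jd}/n^2}+o(1)$.

\emph{Step 3: identification of the limit.}
In a convoy all servers make the same number of laps, up to a bounded error. Counting the laps of Step 2 gives
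\[
 \cN_{m,t_2}-\cN_{m,t_1}=\lim_{n\to\infty}\sum_j\frac{\ell_j}{n^2}\cdot\frac n{\ell_j}
 =\int_{t_1}^{t_2}\frac{\mu}{\cU_t}\,\dd t,\qquad m\in\{1,\ldots,M\}.
\]
So $\cU\,\dd\cY=r\mu\,\dd t$ on $\{\cU>0\}$. By Step 1, $\int_0^t\cU_s\,\dd\cY_s=r\mu t$ for all $t$. By Lemmas \ref{map} and \ref{ergodic}, $\cU$ is the solution of \eqref{Bessel} with $a=r\mu$. In particular, its law does not depend on the subsequence.

\emph{Step 4: averages.}
By \eqref{orbit} and the uniform continuity of $f$ on compact sets, the integral of $f(n^{-1}\bX,J)$ over lap $j$ is $\ell_j(\bar f(U_j/n)+o(1))$. Hence
\begin{equation}\label{local}
 \int_{t_1}^{t_2}f\bigl(n^{-1}\bX(n^2t),J(n^2t)\bigr)\,\dd t\to\int_{t_1}^{t_2}\bar f(\cU_t)\,\dd t .
\end{equation}
The customers waiting at queue $i$ at time $t$ are those who arrived during some interval ending at $t$. This interval has length $O(n)$, since it starts after the last departure of server $1$ from that queue. By (R1) and (R3), $b_iQ_i(t)=X_i(t)+o(n)$. So \eqref{local} also holds for the queue lengths.

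For the waiting times, let $\tau<\tau'$ be consecutive departures of server $1$ from queue $i$, within the laps retained in Step 2. Then $\ell:=\tau'-\tau=U(\tau)/\mu+o(n)$. For $0\leq v\leq\ell$, the work done at queue $i$ during $[\tau,\tau+v]$ is $(v-(1-\rho_i)\ell)^++o(n)$.

A customer who arrives at time $t\in(\tau,\tau')$ enters service at some time $\tau+v\leq\tau'$. At that time all earlier customers have entered service, at most $M$ of them are unfinished, and no later customer has received any service. Thus
\[
 (v-(1-\rho_i)\ell)^+=X_i(\tau)+L_i(t)-L_i(\tau)+o(n)=\rho_i(t-\tau)+o(n).
\]
For every fixed $\eta>0$, the customers with $t-\tau\geq\eta n$ therefore wait for a time $(1-\rho_i)(\tau'-t)+o(n)$. By (R3), the arrival times are asymptotically spread over $(\tau,\tau')$ with constant density $\lambda_i$. Letting $\eta\to0$, we see that the sum of $\phi(n^{-1}W_{i,j})$ over these arrivals is $\lambda_i\ell\,(\bar\phi_i(U(\tau)/n)+o(1))$. Summing over the laps gives the analogue of \eqref{local} for waiting times.

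By Step 1, finitely many disjoint intervals $[t_1,t_2]$ of the above kind cover $[0,T]$ up to a set of arbitrarily small measure. The functions $f$ and $\phi$ are bounded, and $n^{-2}A_i(n^2t)\to\lambda_it$ by (R3). Hence \eqref{av1} and \eqref{av2} hold for our realization, and the theorem follows.
\proofend

\appendix
\vspace*{5mm}
\noindent{\bf\Large Appendices}

\section{Estimates for the input and for the laps}\label{app_est}

In this appendix \eqref{init} is assumed. Fix $\bar\rho$ with $\max_i\rho_i<\bar\rho<c_*$.

\begin{Lem}\label{regular}
For every $T>0$ there are numbers $1\leq\delta_n=o(\sqrt n)$ and $\Delta_n=o(n)$ such that $\PP(\cR_n(T))\to1$. Here $\cR_n(T)$ is the event that the following statements hold for all $i$ and all $0\leq t\leq t'\leq n^2T$.
\begin{enumerate}
\item[\textup{(R1)}] Every customer present at time $t$ has remaining requirement at most $\delta_n$, and every switchover begun by time $t$ lasts at most $\delta_n$.
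\item[\textup{(R2)}] $L_i(t')-L_i(t)\leq\bar\rho\,(t'-t)+\delta_n$.
\item[\textup{(R3)}] If $t'-t\leq n^{3/2}$, then
\[
 |L_i(t')-L_i(t)-\rho_i(t'-t)|+|A_i(t')-A_i(t)-\lambda_i(t'-t)|\leq\Delta_n .
\]
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
The maximum of $O(n^2)$ identically distributed variables with a finite fourth moment is $o_{\PP}(\sqrt n)$. By time $n^2T$ there are $O_{\PP}(n^2)$ arrivals and $O_{\PP}(n^2)$ switchovers. With \eqref{init}, this gives (R1).

For (R2), enlarge the arrival rate to a fixed $\lambda_i'\in(\lambda_i,\bar\rho/b_i)$. The supremum of $L_i(t')-L_i(t)-\bar\rho(t'-t)$ is then bounded by the maximal workload on $[0,n^2T]$ of a stable M/G/1 queue with speed $\bar\rho$. This is at most $\bar\rho$ times the longest of $O_{\PP}(n^2)$ busy periods. The busy period of a stable M/G/1 queue has a finite fourth moment if the service time has one; see Gut \cite[Chapters 1 and 3]{Gut}. So the supremum is $o_{\PP}(\sqrt n)$.

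Finally, (R3) follows from Donsker's theorem and the continuity of its limit, since $n^{3/2}=o(n^2)$.
\proofend

\begin{Lem}\label{pathwise}
On $\cR_n(T)$ the following statements hold, provided that the times appearing in them do not exceed $n^2T$. The constant $C$ depends only on $d$, $M$, $c_*$ and $\bar\rho$.
\begin{enumerate}
\item[\textup{(i)}] If a server leaves queue $i$ at time $t$, then $X_i(t)\leq M\delta_n$.
\item[\textup{(ii)}] If every queue is left by some server during $[t,t']$, then $t'-t\geq U(t)-M\delta_n$.
\item[\textup{(iii)}] If a server leaves queue $i$ at time $t$, then any server that is at queue $i$ at a time $t'\geq t$ leaves it by time $t+C(t'-t+\delta_n)$.
\item[\textup{(iv)}] Every server makes its next $d$ departures after time $t$ by time $t+C(U(t)+\delta_n)$.
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
At a departure nobody is waiting at the queue, and at most $M$ customers are in service. This gives (i).

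In (ii), all customers present at time $t$ have entered service by time $t'$, and at most $M$ of them are then unfinished. Since the total speed is $1$, (ii) follows.

If a server stays at queue $i$ throughout $[t',t'+v]$, then (R2) gives
\[
 0\leq X_i(t'+v)\leq X_i(t')+\bar\rho v+\delta_n-c_*v,
\]
so that
\begin{equation}\label{stay}
 v\leq\frac{X_i(t')+\delta_n}{c_*-\bar\rho}.
\end{equation}
In (iii) we have $X_i(t')\leq(M+1)\delta_n+\bar\rho(t'-t)$ by (i) and (R2), so \eqref{stay} applies.

By (R1), (R2) and \eqref{stay}, the first departure of a server after time $t$ occurs by time $t+C(U(t)+\delta_n)$. By (R2), the workload is then at most $C(U(t)+\delta_n)$. Iterating $d$ times proves (iv).
\proofend

\begin{Lem}\label{laps}
In the notation of Section \ref{sec_diffusion}, each sequence $(\cN_m^{(n)})$ is tight, with continuous limit points. For every $T>0$,
\[
 \sup_{t\leq T}\Bigl|\cU^{(n)}_t-\cX^{(n)}_t-\sum_{m=1}^Mc_mr_m\cN^{(n)}_{m,t}\Bigr|\stoch0 .
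\]
\end{Lem}

\noindent\textbf{Proof.}
Fix $K,\eta>0$. By the law of large numbers, $Y_m(t)=r_mN_m(t)+o_{\PP}(n)$, uniformly over the times with $N_m(t)\leq Kn$.

Suppose that $0\leq t<t'\leq T$ and $\cN^{(n)}_{m,t}+2\eta\leq\min\{\cN^{(n)}_{m,t'},K\}$. Let $\beta$ be the oscillation of $\cX^{(n)}$ on $[t,t']$. Once server $m$ has made $\eta n$ laps after time $n^2t$, \eqref{work} and $U(n^2t)\geq0$ show that the workload is at least $n(c_mr_m\eta-\beta-o_{\PP}(1))$, up to time $n^2t'$. Applying Lemma \ref{pathwise}(ii) to the following laps, we obtain
\[
 (\eta-2/n)\bigl(c_mr_m\eta-\beta-o_{\PP}(1)\bigr)\leq t'-t,
\]
with an error term that is uniform in $t$ and $t'$.

Taking $t=0$, $t'=T$, $K=2\eta+1$ and $\eta$ large shows that $\cN^{(n)}_{m,T}$ is tight. Taking $\eta$ fixed and $t'-t$ small then gives asymptotic equicontinuity, because $\cX^{(n)}$ has a continuous limit. The last assertion follows from \eqref{work}.
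\proofend

\section{On moments of the workload}\label{app_mom}

Let $R(t)$ be the remaining work of the customers in service, and let $\widetilde U:=U-R$ be the work of the waiting customers. For $q=1$ the next computation is a version of the work decomposition of Boxma and Groenendijk \cite{BoxGro}.

\begin{Lem}\label{moments}
Suppose that $\theta>0$ and that the system is initially empty. Then for $T\geq1$, $q\in\{1,2\}$ and every $m$,
\[
 \int_0^T\EE U(t)^q\,\dd t\leq Cn^qT,\qquad \int_0^T\EE R(t)^q\,\dd t\leq CT,\qquad
 \EE Y_m(T)\leq C\Bigl(\frac Tn+\sqrt T\Bigr).
\]
\end{Lem}

\noindent\textbf{Proof.}
A customer with requirement $b$ is in service for a time of at most $b/c_*$, and at most $M$ customers are in service at once. This gives the bound for $R$. Next we show that
\begin{equation}\label{UdY}
 \EE\int_0^TU^q\,\dd Y_m\leq C\int_0^T\bigl(1+\EE U(t)^{q-1}\bigr)\,\dd t .
\end{equation}
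Since $\dd Y_m\leq\dd t$, we may replace $U$ by $\widetilde U$ on the left.

Put $D:=D_m(k)$ and $S:=S_{m,k}$. During this switchover, $\widetilde U\leq\widetilde U(D)+L(D+S)-L(D)$. The variable $S$ and the input after time $D$ are independent of each other and of $(D,\widetilde U(D))$. So the switchover contributes at most $C\,\EE[(1+\widetilde U(D)^q)\mathbf 1_{\{D\leq T\}}]$. The expected number of departures by time $T$ is at most $CT$.

Let $\alpha_j$ and $\beta_j$ denote the arrival times and the requirements of the customers. Ordering the waiting customers by their arrival times, we get
\[
 \widetilde U(D)^q\leq q\sum_{j\text{ waiting at }D}\beta_jU(\alpha_j)^{q-1}.
\]
A customer can be waiting at no more than $d$ departure times of server $m$. Hence, by the compensation formula for Poisson processes,
\[
 \EE\sum_k\widetilde U(D_m(k))^q\,\mathbf 1_{\{D_m(k)\leq T\}}
 \leq qd\,\EE\sum_{\alpha_j\leq T}\beta_j\bigl(U(\alpha_j-)+\beta_j\bigr)^{q-1}
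 \leq C\int_0^T\bigl(1+\EE U(t)^{q-1}\bigr)\,\dd t .
\]
This proves \eqref{UdY}.

Apply the change of variables formula to $U^{q+1}$, using \eqref{work}, and take expectations. These are finite because $U\leq L(T)$ on $[0,T]$. With \eqref{UdY} we obtain
\[
 \EE U(T)^{q+1}+\frac{(q+1)\theta}n\int_0^T\EE U(t)^q\,\dd t
 \leq C\int_0^T\bigl(1+\EE U(t)^{q-1}\bigr)\,\dd t .
\]
Taking first $q=1$ and then $q=2$ gives the bounds for $U$, together with $\EE U(T)^2\leq CT$. Finally, $\sum_mc_m\EE Y_m(T)=\EE U(T)+\theta T/n$ by \eqref{work}.
\proofend

\section{The limit equation}\label{app_eq}

The facts below are standard in the theory of Bessel processes. We include proofs because we need the equation in a pathwise form. Fix $a>0$.

\begin{Lem}\label{map}
For every continuous $x:[0,\infty)\to\RR$ with $x(0)\geq0$ there is a unique continuous non-decreasing function $y$ with $y(0)=0$ such that
\[
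 u:=x+y\geq0\qquad\text{and}\qquad\int_0^tu\,\dd y=at,\quad t\geq0 .
\]
Any two such solutions satisfy $\sup_{[0,t]}|y_1-y_2|\leq\sup_{[0,t]}|x_1-x_2|$ for all $t$.
\end{Lem}

\noindent\textbf{Proof.}
For any solution, $\{u=0\}$ is a Lebesgue null set and $\dd y=a\,\dd t/u$ on $\{u>0\}$. On a subinterval of $[0,t]$ where $y_2-y_1>\sup_{[0,t]}|x_1-x_2|$ we have $u_2>u_1\geq0$. Hence $\dd y_2=a\,\dd t/u_2\leq\dd y_1$ there, and $y_2-y_1$ cannot increase. By symmetry this proves the estimate, and with it uniqueness.

If $x$ is continuously differentiable and $x(0)>0$, then $u'=x'+a/u$ has a global positive solution. The general case follows by approximation, using the estimate.
\proofend

\begin{Lem}\label{ergodic}
Let $(\cU,\cY)$ be the solution in Lemma \ref{map} for the path $\cU_0+\sigma\cW_t-\theta t$, where $\cU_0\geq0$ is independent of $\cW$. Then $\cU$ is the unique non-negative solution of \eqref{Bessel}. If $\theta>0$, then for every bounded continuous $\phi$,
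\[
 \frac1T\int_0^T\phi(\cU_t)\,\dd t\to\EE\phi(\Gamma)\qquad\text{in } L^1\text{ as } T\to\infty,
\]
where $\Gamma$ has the gamma distribution with shape $1+2a/\sigma^2$ and rate $2\theta/\sigma^2$.
\end{Lem}

\noindent\textbf{Proof.}
By Lemma \ref{map}, $\cY$ is adapted. It\^o's formula for $F_\eta(v):=\eta(1-\ee^{-v/\eta})$ gives
\[
 \int_0^t\ee^{-\cU_s/\eta}\,\dd\cY_s=F_\eta(\cU_t)-F_\eta(\cU_0)
 -\int_0^t\ee^{-\cU_s/\eta}(\sigma\,\dd\cW_s-\theta\,\dd s)
 +\frac{\sigma^2}{2\eta}\int_0^t\ee^{-\cU_s/\eta}\,\dd s .
\]
We have $\eta^{-1}\ee^{-v/\eta}\leq1/v$ and $\int_0^t\dd s/\cU_s\leq\cY_t/a<\infty$. By dominated convergence, the right side tends to $0$ in probability as $\eta\to0$. Thus $\dd\cY$ does not charge $\{\cU=0\}$, and \eqref{Bessel} holds. Conversely, every non-negative solution of \eqref{Bessel} yields a solution in Lemma \ref{map}, so it is unique.

Now let $\theta>0$, let $\pi$ be the density of $\Gamma$, and assume without loss of generality that $\EE\phi(\Gamma)=0$. Define $F$ by $F(0)=0$ and
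\[
 F'(v):=\frac2{\sigma^2\pi(v)}\int_0^v\phi(s)\pi(s)\,\dd s=-\frac2{\sigma^2\pi(v)}\int_v^\infty\phi(s)\pi(s)\,\dd s .
\]
Then $F'$ is bounded, and $F'(v)/v$ has a finite limit as $v\to0$. Moreover,
\[
 \frac{\sigma^2}2F''(v)+\Bigl(\frac av-\theta\Bigr)F'(v)=\phi(v),
\]
so $F$ is twice continuously differentiable on $[0,\infty)$. It\^o's formula gives
\[
 \int_0^T\phi(\cU_t)\,\dd t=F(\cU_T)-F(\cU_0)-\sigma\int_0^TF'(\cU_t)\,\dd\cW_t .
\]
Applied to $\cU^2$, it also gives $\EE(\cU_T^2\,|\,\cU_0)\leq\cU_0^2+(2a+\sigma^2)T$. So the right side of the last display is $o_{\PP}(T)$. Since $\phi$ is bounded, the convergence holds in $L^1$.
\proofend

\end{document}
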